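\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title[Periodic orbits of piecewise contractions]{Periodic orbits of piecewise contractions of the interval: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Nogueira and Pires: a map of $[0,1)$ that contracts each of $n$ intervals partitioning $[0,1)$ has no more than $n$ periodic orbits, and when it has exactly $n$, every orbit converges to one of them. Both assertions follow from a maximum principle for invariant functions on a finite set of periodic points. The proof does not use the injectivity assumed in the original theorem.
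\end{abstract}

\maketitle

\section{Introduction}

\noindent
This note concerns the periodic orbits of interval maps built from finitely many contractions. Fix $\kappa\in(0,1)$, an integer $n\ge 1$ and points
$$0=x_0<x_1<\cdots<x_n=1.$$
Partition $[0,1)$ into intervals $I_1,\ldots,I_n$, called \emph{pieces}, where $I_i$ has endpoints $x_{i-1}$ and $x_i$. Each of $x_1,\ldots,x_{n-1}$ may belong to either adjacent piece. By a \emph{piecewise contraction of $n$ intervals} we mean a map $f:[0,1)\to[0,1)$ such that
\begin{equation}\label{contr}
|f(x)-f(y)|\le\kappa|x-y|\quad\text{whenever $x$ and $y$ lie in the same piece.}
\end{equation}

Write $\omega(x)$ for the set of limits of convergent subsequences of $(f^k(x))_{k\ge0}$. If this set is a periodic orbit of $f$ for all $x\in[0,1)$, the map is called \emph{asymptotically periodic}.

Br\'emont \cite{B} showed that injective piecewise contractions of $n\ge2$ half-open intervals can be approximated by asymptotically periodic ones with at most $2(n-1)$ periodic orbits. Nogueira and Pires \cite[Theorem 1.1]{NP} then found the optimal bound. They proved the following statement for injective maps with jumps at $x_1,\ldots,x_{n-1}$. We prove it assuming only \eqref{contr}.

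\begin{theorem}\label{main}
Let $f$ be a piecewise contraction of $n$ intervals. The number of periodic orbits of $f$ does not exceed $n$. If it equals $n$, then $f$ is asymptotically periodic.
\end{theorem}

The proof in \cite{NP} counts basins of attraction. It constructs trapping regions, shows by a measure argument that the interior of the basin of a regular periodic orbit has finitely many components, and assigns distinct partition points to distinct basins. A periodic orbit through a discontinuity may attract no other point, and such degenerate orbits require a further combinatorial analysis. Here we use no basins or preimages, and all periodic orbits are treated alike. (The linearization theorem \cite[Theorem 1.2]{NP} is a separate result, which we neither use nor reprove.)

Other proofs of the bound are known under additional hypotheses. A short argument for increasing branches on pieces $[x_{i-1},x_i)$ appears in \cite[Appendix A]{NP}. Gaiv\~ao and Nogueira \cite[Theorem 1]{GN} treat that case without global injectivity and refine the bound. Calder\'on, Catsigeras and Guiraud \cite[Theorem 1.1]{CCG} count Cantor attractors as well, and obtain the bound $n$ for increasing branches when the orbits of the one-sided limits avoid the discontinuities. Nogueira, Pires and Rosales \cite{NPR1,NPR2} allow arbitrary contracting branches and prove the bound, together with asymptotic periodicity, for almost every $(x_1,\ldots,x_{n-1})$. Their count, by an equivalence relation on the intervals of an invariant quasi-partition adjacent to the discontinuities, is the closest in spirit to ours. We know of no earlier proof of Theorem \ref{main} for all non-injective maps.

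Our argument has two steps. Lemma \ref{max} shows that a function constant on each periodic orbit is controlled by its increments between neighbouring periodic points in different pieces. There are at most $n-1$ such increments, so counting dimensions gives the bound (Proposition \ref{count}). When the bound is attained, the same count shows that the increments can be prescribed freely, and a suitable choice yields a Lyapunov function (Lemma \ref{same}). Two ingredients are classical. Lemma \ref{max} adapts the extremal-pair argument familiar from fixed point theorems for contractions, and \eqref{V} is McShane's formula \cite{M} for extending a Lipschitz function, also familiar from additively weighted Voronoi diagrams. No result from the literature is needed in the proofs.

\section{Invariant functions and the number of periodic orbits}

Let $P$ be the union of $m\ge1$ distinct periodic orbits of $f$. Thus $P$ is finite and $f(P)=P$. The functions $h:P\to\R$ with $h\circ f=h$ are those that are constant on each of the $m$ orbits. They form a vector space $H$ of dimension $m$.

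Call a pair $u<v$ of consecutive points of $P$ a \emph{gap}, and call a gap a \emph{bridge} if $u$ and $v$ lie in different pieces. If $P$ meets exactly $r$ pieces, there are exactly $r-1$ bridges. We list them from left to right as $(u_1,v_1),\ldots,(u_{r-1},v_{r-1})$.

\begin{lemma}[Maximum principle]\label{max}
Let $h\in H$ and $L\ge0$. If $|h(v_i)-h(u_i)|\le L(v_i-u_i)$ for every bridge $(u_i,v_i)$, then $h$ is $L$-Lipschitz on $P$.
\end{lemma}

\begin{proof}
We may assume that $P$ has at least two points. Choose a gap $(u,v)$ for which the slope $M=|h(v)-h(u)|/(v-u)$ is largest. Summing over consecutive gaps shows that $h$ is $M$-Lipschitz on $P$. If $(u,v)$ is a bridge, then $M\le L$. Otherwise \eqref{contr} applies to $u$ and $v$, and
$$M(v-u)=|h(f(v))-h(f(u))|\le M|f(v)-f(u)|\le\kappa M(v-u),$$
so that $M=0\le L$.
\end{proof}

\begin{proposition}\label{count}
We have $m\le r\le n$. If $m=n$, then $P$ meets every piece, and the $n-1$ increments $h(v_i)-h(u_i)$ of a function $h\in H$ can be prescribed arbitrarily.
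\end{proposition}

\begin{proof}
Consider the linear map
$$D:H\to\R^{r-1},\qquad Dh=\big(h(v_i)-h(u_i)\big)_{1\le i\le r-1}.$$
By Lemma \ref{max} with $L=0$, its kernel consists of the constants. Hence $m-1=\operatorname{rank}D\le r-1\le n-1$. If $m=n$, equality holds throughout, so $r=n$ and $D$ is onto.
\end{proof}

\noindent{\bf Example 1.} The bound is attained for every partition. Let $c_i$ be the midpoint of $I_i$ and put $f(x)=(x+c_i)/2$ on $I_i$. This map is injective and fixes $c_1,\ldots,c_n$.

\section{A Lyapunov function}\label{lyap}

In this section $m=n$. Since $P$ meets every piece,
$$u_i=\max(P\cap I_i)\le x_i\le\min(P\cap I_{i+1})=v_i\qquad(1\le i\le n-1).$$
By Proposition \ref{count}, we can choose $h\in H$ with
\begin{equation}\label{bal}
h(u_i)+|x_i-u_i|=h(v_i)+|x_i-v_i|\qquad(1\le i\le n-1).
\end{equation}
The triangle inequality gives $|h(v_i)-h(u_i)|\le v_i-u_i$, so $h$ is $1$-Lipschitz on $P$ by Lemma \ref{max}. For $x\in[0,1)$, define
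\begin{equation}\label{V}
V(x)=\min_{p\in P}\big(h(p)+|x-p|\big).
\end{equation}

\begin{lemma}\label{same}
The minimum in \eqref{V} is attained at a point of $P$ lying in the same piece as $x$.
\end{lemma}

\begin{proof}
Let $x\in I_j$ and $p\in P\setminus I_j$. Set $(a,c,b)=(u_{j-1},x_{j-1},v_{j-1})$ if $p$ is to the left of $I_j$, and $(a,c,b)=(v_j,x_j,u_j)$ if $p$ is to the right. In both cases $b\in P\cap I_j$ and the sequence $p,a,c,x$ is weakly monotone. Using in turn that $h$ is $1$-Lipschitz, equation \eqref{bal} and the triangle inequality, we get
\begin{align*}
h(p)+|x-p|&=h(p)+|a-p|+|c-a|+|x-c|\\
&\ge h(a)+|c-a|+|x-c|\\
&=h(b)+|c-b|+|x-c|\ \ge\ h(b)+|x-b|.
\end{align*}
So $p$ can be replaced by $b\in P\cap I_j$ without increasing the value.
\end{proof}

\noindent{\bf Example 2.} Let $f(x)=x/4$ on $[0,\frac12)$ and $f(x)=\frac58-x/4$ on $[\frac12,1)$, so that $P=\{0,\frac12\}$. The fixed point $\frac12$ attracts no other point, and $f$ increases the distance to $P$ just to the left of $\frac12$. The function $h$ corrects this: \eqref{bal} holds with $h(0)=0$ and $h(\frac12)=\frac12$, which gives $V(x)=x$.

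\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{count}, $f$ cannot have $n+1$ distinct periodic orbits. Suppose that it has $n$. Let $P$ be their union, and take $h$ and $V$ as in Section \ref{lyap}.

Fix $x\in[0,1)$ and put $y_k=f^k(x)$. By Lemma \ref{same}, for each $k\ge0$ there is $p_k\in P$, in the same piece as $y_k$, with $V(y_k)=h(p_k)+|y_k-p_k|$. Since $f(p_k)\in P$ and $h(f(p_k))=h(p_k)$, formulas \eqref{V} and \eqref{contr} give
$$V(y_{k+1})\le h(p_k)+|f(y_k)-f(p_k)|\le V(y_k)-(1-\kappa)|y_k-p_k|.$$
As $V$ is bounded below, it follows that $|y_k-p_k|\to0$. Consequently
$$|p_{k+1}-f(p_k)|\le|p_{k+1}-y_{k+1}|+\kappa|y_k-p_k|\longrightarrow0.$$
Both $p_{k+1}$ and $f(p_k)$ belong to the finite set $P$, so $p_{k+1}=f(p_k)$ for all large $k$. Thus $(p_k)$ eventually cycles through a single periodic orbit $\gamma$, and $|y_k-p_k|\to0$ yields $\omega(x)=\gamma$.
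\end{proof}

\end{document}
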